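\documentclass[11pt, a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\epsilon{\varepsilon}
\newcommand{\gbip}{\mathcal{G}^{\mathrm{bip}}_{\Delta,\lambda}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Trial}{\mathsf{Trial}}
\newcommand{\Draw}{\mathsf{Draw}}

\title{Unbiased estimators for general spin systems\\ on bipartite expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spin system gives a weight to each labelling of the vertices of a graph by finitely many spins. The two basic computational tasks are to estimate the total weight, called the partition function, and to sample a labelling in proportion to its weight. Galanis, Goldberg and Stewart proved that, for every spin system, both tasks take $\tilde O(n^2)$ time on regular bipartite graphs with large enough degree and spectral gap.

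We give a short, self-contained proof of their theorem, under the same hypotheses. We construct a weighted random configuration that is exactly unbiased and has bounded relative second moment. Averaging independent copies gives the counting algorithm, and resampling from them gives the sampling algorithm. The proof needs no estimate of the overlap between ground states, no Markov chain and no cluster expansion. It gives running time $O((n/\epsilon)^2\log(2/\epsilon))$ for every accuracy $\epsilon\in(0,1)$.
\end{abstract}

\section{Introduction}

Independent sets, colourings, graph homomorphisms and the Potts model can all be described as spin systems. This paper gives a simpler proof of the theorem of Galanis, Goldberg and Stewart~\cite{GGS} that every spin system has fast counting and sampling algorithms on bipartite expanders of large degree.

Let $[q]=\{1,\dots,q\}$ be a set of spins and let $H\in\mathbb{R}_{\geq0}^{q\times q}$ be symmetric. A \emph{configuration} on a graph $G=(V,E)$ is a map $\sigma:V\to[q]$. Its weight, the partition function and the Gibbs distribution are, respectively,
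\[
w(\sigma)=\prod_{\{u,v\}\in E}H_{\sigma(u),\sigma(v)},\qquad Z=\sum_{\sigma}w(\sigma),\qquad \mu(\sigma)=\frac{w(\sigma)}{Z}.
\]
Rescaling $H$ does not change $\mu$, so we use the normalisation of~\cite{GGS}.

\begin{definition}
For $\delta\in(0,1)$, we call $H$ a \emph{$\delta$-matrix} if its largest entry is $1$ and each entry different from $1$ is at most $\delta$.\qed
\end{definition}

Approximating $Z$ is believed to be hard in general; for example, it is \#BIS-hard for every non-trivial homomorphism problem~\cite{GGJ}. Jenssen, Keevash and Perkins~\cite{JKP}, building on~\cite{HPR}, used polymer models to obtain algorithms for the Potts model, independent sets and colourings on expanders (see also~\cite{LLLM}). Chen et al.~\cite{CGGPSV} made the polymer method faster using Markov chains. Galanis, Goldberg and Stewart then extended it to arbitrary $H$, on the following graphs.

\begin{definition}
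For an integer $\Delta\geq3$ and a real $\lambda\in(0,\Delta)$, the class $\gbip$ consists of the connected $\Delta$-regular bipartite graphs whose second largest adjacency eigenvalue is at most $\lambda$.\qed
\end{definition}

Later work includes faster algorithms for polymer models~\cite{BCP,CCLZ}, sharper results on random regular graphs~\cite{CGSV,GS}, and algorithms for cut-based models under weaker spectral assumptions~\cite{Narang}. We know of no other proof for arbitrary $H$ on all of $\gbip$.

An \emph{$\epsilon$-approximation} to $Z$ is a number in $[(1-\epsilon)Z,(1+\epsilon)Z]$. An \emph{$\epsilon$-sample} from $\mu$ is a random configuration whose law is within total variation distance $\epsilon$ of $\mu$. An FPRAS finds an $\epsilon$-approximation with probability at least $3/4$ in time polynomial in $|V|$ and $1/\epsilon$. The parameters $H,\Delta,\lambda$ are fixed, and implicit constants may depend on them. An arithmetic operation, or a toss of a coin with a computed bias, counts as one step. Logarithms are natural unless a base is shown.

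\begin{theorem}\label{thm:main}
Let $q\geq2$ and $\delta\in(0,1)$, and let $H\in\mathbb{R}_{\geq0}^{q\times q}$ be a symmetric $\delta$-matrix. Assume that
\[
\frac{\Delta}{\lambda}\geq\frac{100}{1-\delta}\,q^2\log(q\Delta)\qquad\text{and}\qquad\Delta\geq\Big(\frac{10}{1-\delta}\,q\log(q\Delta)\Big)^4.
\]
Then there is a randomised algorithm that, given $G\in\gbip$ with $n$ vertices on each side and any $\epsilon\in(0,1)$, runs in time $O((n/\epsilon)^2\log(2/\epsilon))$ and outputs an $\epsilon$-sample from $\mu$ and, with probability at least $3/4$, an $\epsilon$-approximation to $Z$. In particular, $Z$ has an FPRAS on $\gbip$.
\end{theorem}

This is \cite[Theorem 3]{GGS} with a slightly stronger conclusion: the time bound there is $O((n/\epsilon)^2\log^4(n/\epsilon))$, for $\epsilon\geq e^{-n/(5q)}$. Taking the median of $O(\log(2/\epsilon))$ runs raises our success probability to $1-\epsilon$, still within that bound. The application in~\cite{GGS} to random graphs also carries over.

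\begin{corollary}
Let $H$ and $\Delta$ be as in Theorem~\ref{thm:main}. With probability tending to $1$ as $n\to\infty$, the algorithm applies to a uniformly random $\Delta$-regular bipartite graph with $n$ vertices on each side.
\end{corollary}
\begin{proof}
With probability tending to $1$, the second eigenvalue is at most $\lambda:=2\sqrt\Delta$, by~\cite{BDH}, and in particular the graph is connected. Since $\log(q\Delta)\geq2$, the lower bound on $\Delta$ implies the required lower bound on $\Delta/\lambda=\sqrt\Delta/2$.
\end{proof}

\subsection{Proof Outline}

As in~\cite{GGS}, the ground states are the configurations that take their spins from a biclique.

\begin{definition}
A \emph{biclique} is a pair $B=(B_0,B_1)$ of non-empty subsets of $[q]$ with $H_{j,k}=1$ for all $j\in B_0$ and $k\in B_1$. It is \emph{maximal} if no spin can be added to either set. Let $\calK$ be the set of maximal bicliques; note that $1\leq|\calK|\leq2^q$.\qed
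\end{definition}

The proof in~\cite{GGS} attaches a polymer model to each $B\in\calK$ and shows that a mixture of these models is exponentially close to $\mu$. This takes an estimate of the overlap between different bicliques, a bound on the total size of a polymer configuration, a comparison of partition functions and a separate total variation analysis (Lemmas 12, 19 and 20 and Section~5 there). The algorithms for each polymer model are imported from~\cite{CGGPSV}.

We need none of these steps. Instead we generate, in expected time $O(n^2)$, a configuration $\sigma$ and a number $Y\geq0$ such that
\[
\E\big[Y\,\one\{\sigma=\eta\}\big]=w(\eta)\ \text{ for every configuration }\eta,\qquad\text{and}\qquad \E[Y^2]=O(Z^2).
\]
Both halves of Theorem~\ref{thm:main} then follow from one variance bound. To construct $(\sigma,Y)$, we show in Section~\ref{sec:ground} that every configuration is close to a maximal biclique or has weight at most $q^{-2n}$. In Section~\ref{sec:polymers}, a short recursion samples exactly from the configurations close to a given biclique and estimates their total weight without bias. In Section~\ref{sec:final}, we credit each configuration to the first biclique that it is close to, so overlaps do not matter, and we cover the remaining configurations by uniform sampling. The accuracy $\epsilon$ appears only in the final averaging.

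The individual ingredients are known; our contribution is to combine them so that no approximation error has to be tracked. The ground-state argument, the polymer weights and their decay (Lemmas~\ref{lem:ground} and~\ref{lem:decay}) follow~\cite{GGS,JKP}. Proposing a polymer by percolation and rejection is due to Blanca, Cannon and Perkins~\cite{BCP}. Our recursion is a marginal sampler in the style of Anand and Jerrum~\cite{AJ}; Chen, Chen, Liu and Zhang~\cite{CCLZ} give such a sampler for polymer models. Sampling polymers one at a time and estimating a telescoping product are standard~\cite{HPR,JVV}. Crediting an element to the first set that contains it is the method of Karp, Luby and Madras~\cite{KLM}, which Narang~\cite{Narang} recently applied to overlapping polymer models. The uniform component and the final resampling are standard devices of importance sampling~\cite{Hesterberg,Rubin}. We prove everything that we use for Theorem~\ref{thm:main}.

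\section{Preliminaries}

From now on, we assume the hypotheses of Theorem~\ref{thm:main} and fix $G=(V,E)\in\gbip$ with sides $V^0,V^1$ of size $n$. For $S\subseteq V$, let $E(S)$ be the set of edges inside $S$ and let $\partial S$ be the set of vertices outside $S$ with a neighbour in $S$. Let $e_G(S,T)$ count the edges between $S$ and $T$, and write $U-v$ for $U\setminus\{v\}$. For a set $A$ of configurations, let $w(A)=\sum_{\sigma\in A}w(\sigma)$. Put
\[
\ell=\log(q\Delta)>1,\qquad\alpha=\frac{1-\delta}{50q^2\ell},\qquad\beta=2q\alpha=\frac{1-\delta}{25q\ell}.
\]
The two hypotheses of the theorem give, respectively,
\begin{equation}\label{eq:params}
\frac{\lambda}{\Delta}\leq\frac\alpha2\qquad\text{and}\qquad\frac{(1-\delta)\Delta\alpha^2}{2}\geq\frac{2\ell^2}{1-\delta}\geq2\log q.
\end{equation}

\subsection{Expansion of Bipartite Graphs}

Our only spectral tool is the expander mixing lemma (see, e.g.,~\cite{Haemers}).

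\begin{lemma}\label{lem:mixing}
For $S\subseteq V^0$ and $T\subseteq V^1$, we have $\big|e_G(S,T)-\Delta|S||T|/n\big|\leq\lambda\sqrt{|S||T|}$.
\end{lemma}
\begin{proof}
The adjacency eigenvalues of $G$ are plus and minus the singular values of its bi-adjacency matrix $M$. The largest is $\Delta$, with the all-ones vector $\one$ as left and right singular vector. So $M-\frac\Delta n\one\one^{T}$ has operator norm at most $\lambda$. Apply this to the indicator vectors of $S$ and $T$.
\end{proof}

\begin{corollary}\label{cor:expansion}
\textup{(i)} If $S\subseteq V^0$ and $T\subseteq V^1$ each have size at least $\alpha n$, then $e_G(S,T)\geq\Delta\alpha^2n/2$.

\textup{(ii)} If $S\subseteq V$ has size at most $\beta n$, then $|\partial S|\geq\big(\frac1{2\beta}-1\big)|S|$.
\end{corollary}
\begin{proof}
(i) We have $\lambda\leq\Delta\alpha/2\leq\Delta\sqrt{|S||T|}/(2n)$, so Lemma~\ref{lem:mixing} gives $e_G(S,T)\geq\Delta|S||T|/(2n)$.

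(ii) Suppose that $S^i=S\cap V^i$ is non-empty and has $t|S^i|$ neighbours. By regularity, $t\geq1$. There are $\Delta|S^i|$ edges between $S^i$ and its neighbours, so Lemma~\ref{lem:mixing} gives
\[
1\leq\frac{t|S^i|}{n}+\frac\lambda\Delta\sqrt t\leq2\beta t.
\]
Hence $S^0$ and $S^1$ together have at least $|S|/(2\beta)$ neighbours, of which at most $|S|$ lie in $S$.
\end{proof}

\section{Ground states for heavy configurations}\label{sec:ground}

Given $B\in\calK$ and $v\in V^i$, write $B_v=B_i$. We call $v$ a \emph{defect} of $\sigma$ with respect to $B$ if $\sigma(v)\notin B_v$.

\begin{lemma}\label{lem:ground}
If $w(\sigma)>q^{-2n}$, then $\sigma$ has at most $\beta n$ defects with respect to some $B\in\calK$.
\end{lemma}
\begin{proof}
Let $P_i$ be the set of spins that $\sigma$ uses at least $\alpha n$ times on $V^i$. It is non-empty because $\alpha\leq1/q$. If $H_{j,k}\neq1$ for some $j\in P_0$ and $k\in P_1$, then Corollary~\ref{cor:expansion}(i) and \eqref{eq:params} give
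\[
w(\sigma)\leq\delta^{\Delta\alpha^2n/2}\leq e^{-(1-\delta)\Delta\alpha^2n/2}\leq q^{-2n},
\]
a contradiction. So $(P_0,P_1)$ is a biclique, and it extends to some $B\in\calK$. Every defect in $V^i$ has a spin outside $P_i$, so there are at most $2q\alpha n=\beta n$ defects.
\end{proof}

\section{Using polymers to sample near a biclique}\label{sec:polymers}

Throughout this section, $B\in\calK$ is fixed.

\subsection{Polymers and their weights}

A \emph{pattern} is a map $\tau:V_\tau\to[q]$, where $V_\tau\subseteq V$ and $\tau(v)\notin B_v$ for all $v\in V_\tau$. We write $|\tau|=|V_\tau|$, and $\emptyset$ for the empty pattern. The pattern of a configuration is its restriction to its defects. An edge between two non-defects has weight $1$, so a configuration $\sigma$ with pattern $\tau$ satisfies
\begin{equation}\label{eq:product}
w(\sigma)=\prod_{\{u,v\}\in E(V_\tau)}H_{\tau(u),\tau(v)}\prod_{u\notin V_\tau}h_u(\sigma(u)),\qquad\text{where }h_u(j)=\prod_{v\in V_\tau:\,\{u,v\}\in E}H_{j,\tau(v)}.
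\end{equation}
Summing over the spins outside $V_\tau$, the configurations with pattern $\tau$ have total weight $|B_0|^n|B_1|^nf(\tau)$, where
\begin{equation}\label{eq:f}
f(\tau)=\prod_{\{u,v\}\in E(V_\tau)}H_{\tau(u),\tau(v)}\prod_{v\in V_\tau}\frac1{|B_v|}\prod_{u\in\partial V_\tau}\bigg(\frac1{|B_u|}\sum_{j\in B_u}h_u(j)\bigg).
\end{equation}
Let $G^2$ be the graph joining distinct vertices at distance at most $2$ in $G$; its maximum degree is at most $\Delta^2$. The \emph{components} of $\tau$ are its restrictions to the connected components of $G^2[V_\tau]$. The sets $V_\gamma\cup\partial V_\gamma$ are disjoint for different components $\gamma$, so $f(\tau)$ is the product of $f(\gamma)$ over the components. Also, $f(\emptyset)=1$.

\begin{definition}
A \emph{polymer} is a pattern with exactly one component and at most $\beta n$ vertices. A pattern is \emph{admissible} if all of its components are polymers. Let $\Sigma_B$ be the set of configurations with an admissible pattern. For $U\subseteq V$, let $\Xi(U)$ be the sum of $f(\tau)$ over the admissible patterns $\tau$ with $V_\tau\subseteq U$.\qed
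\end{definition}

Thus $\Xi$ is non-decreasing, $\Xi(\emptyset)=1$, and $w(\Sigma_B)=|B_0|^n|B_1|^n\,\Xi(V)\geq1$.

\begin{lemma}\label{lem:decay}
Every polymer $\gamma$ satisfies $f(\gamma)\leq(q\Delta)^{-12|\gamma|}$.
\end{lemma}
\begin{proof}
Let $u\in\partial V_\gamma$, and let $v\in V_\gamma$ be a neighbour of $u$. By maximality, the spin $\gamma(v)$ cannot be added to $B_v$, so $H_{j,\gamma(v)}\leq\delta$ for some $j\in B_u$. The factor of $u$ in \eqref{eq:f} is therefore at most $1-(1-\delta)/q\leq e^{-(1-\delta)/q}$, and no factor exceeds $1$. Now apply Corollary~\ref{cor:expansion}(ii), noting that
\[
\frac{1-\delta}q\Big(\frac1{2\beta}-1\Big)=\frac{25\ell}2-\frac{1-\delta}q\geq12\ell.\qedhere
\]
\end{proof}

\subsection{Sampling the polymer at a vertex}

For $v\in U\subseteq V$, let $\calP(U,v)$ consist of $\emptyset$ and the polymers $\gamma$ with $v\in V_\gamma\subseteq U$. Let $U_\gamma$ be obtained from $U$ by deleting $v$ and all vertices within distance $2$ of $V_\gamma$ in $G$; in particular, $U_\emptyset=U-v$. An admissible pattern in $U$ consists of its component $\gamma\in\calP(U,v)$ at $v$ (empty if it does not use $v$) and an arbitrary admissible pattern in $U_\gamma$. Hence
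\begin{equation}\label{eq:recursion}
\Xi(U)=\sum_{\gamma\in\calP(U,v)}f(\gamma)\,\Xi(U_\gamma).
\end{equation}
We will sample a term of this sum by rejection. The proposals come from the next lemma. The set $U$ is stored as a bit array.

\begin{lemma}\label{lem:proposal}
There is a procedure that, given $v\in U$, returns each $\gamma\in\calP(U,v)$ with probability $f(\gamma)/2$ and otherwise fails. Its expected running time is $O(1)$, and
\[
\sum_{\gamma\in\calP(U,v)}\frac{f(\gamma)}2\,\big|(U-v)\setminus U_\gamma\big|\leq\frac14.
\]
\end{lemma}
\begin{proof}
Let $\theta=1/(5q\Delta^2)$. To \emph{examine} a vertex $u$, give it each spin in $[q]\setminus B_u$ with probability $\theta$, and leave it blank with the remaining probability. Examine $v$. Then, while some unexamined vertex of $U$ is $G^2$-adjacent to a vertex that has received a spin, examine it. Let $\gamma$ be the resulting pattern. The examined vertices are exactly those of $U\setminus U_\gamma$, and their number $k$ is at most $1+\Delta^2|\gamma|$.

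A given $\gamma\in\calP(U,v)$ arises with probability
\[
p(\gamma)=\theta^{|\gamma|}\prod_{u\in U\setminus(U_\gamma\cup V_\gamma)}\big(1-\theta(q-|B_u|)\big)\geq\theta^{|\gamma|}(1-q\theta)^{1+\Delta^2|\gamma|}\geq\frac12\Big(\frac{4\theta}5\Big)^{|\gamma|}\geq\frac{f(\gamma)}2.
\]
Here we used $(1-q\theta)^{\Delta^2}\geq4/5$, then $4\theta/5\geq(q\Delta)^{-12}$ and Lemma~\ref{lem:decay}. If the resulting pattern lies in $\calP(U,v)$, return it with probability $f(\gamma)/(2p(\gamma))$. In all other cases, fail. This takes time $O(k)$, using \eqref{eq:f}.

Each examination assigns a spin with probability at most $q\theta$, whatever happened before. So $\E k\leq1+\Delta^2q\theta\,\E k=1+\E k/5$, which gives $\E k\leq5/4$. The sum in the statement is at most $\E[k-1]\leq1/4$.
\end{proof}

We now define two mutually recursive procedures, each call using fresh randomness.

\begin{description}
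\item[$\Trial(U,v)$.] Propose $\gamma$ using Lemma~\ref{lem:proposal}, and fail if the proposal fails. List $(U-v)\setminus U_\gamma$ as $u_1,\dots,u_r$, and put $W_0=U-v$ and $W_i=W_{i-1}-u_i$. Call $\Draw(W_{i-1},u_i)$ for $i=1,\dots,r$. Return $\gamma$ if all of these calls return $\emptyset$, and fail otherwise.
\item[$\Draw(U,v)$.] Repeat $\Trial(U,v)$ until it succeeds, and return its output.
\end{description}

\begin{lemma}\label{lem:draw}
$\Trial(U,v)$ succeeds with probability $\frac{\Xi(U)}{2\,\Xi(U-v)}\geq\frac12$, and $\Draw(U,v)$ returns each $\gamma\in\calP(U,v)$ with probability $f(\gamma)\,\Xi(U_\gamma)/\Xi(U)$. Both take expected time $O(1)$, uniformly in $U$ and $v$.
\end{lemma}
\begin{proof}
We use induction on $|U|$; all recursive calls are on smaller sets, and there are none if $|U|=1$. The call $\Draw(W_{i-1},u_i)$ returns $\emptyset$ with probability $\Xi(W_i)/\Xi(W_{i-1})$. Since $W_r=U_\gamma$, the trial returns $\gamma$ with probability
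\[
\frac{f(\gamma)}2\prod_{i=1}^r\frac{\Xi(W_i)}{\Xi(W_{i-1})}=\frac{f(\gamma)\,\Xi(U_\gamma)}{2\,\Xi(U-v)}.
\]
Summing over $\gamma$ using \eqref{eq:recursion} gives the success probability, and conditioning on success gives the law of $\Draw(U,v)$.

A trial clears the bits of $v,u_1,\dots,u_r$ as it proceeds, and restores them before it ends. By Lemma~\ref{lem:proposal}, its expected work outside recursive calls is at most a constant $c$, and it makes at most $1/4$ recursive calls in expectation. Assume inductively that $\Draw$ takes expected time at most $4c$ on smaller sets. Then a trial takes expected time at most $c+4c/4=2c$. The expected number of trials is at most $2$, so $\Draw(U,v)$ takes expected time at most $4c$, by Wald's identity.
\end{proof}

\subsection{Sampling and counting for one biclique}

\begin{corollary}\label{cor:biclique}
In expected time $O(n^2)$, we can generate a configuration $\sigma$ with law $\mu(\cdot\mid\Sigma_B)$ and an independent random variable $X\geq0$ with $\E X=w(\Sigma_B)$ and $\E[X^2]\leq3w(\Sigma_B)^2$.
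\end{corollary}
\begin{proof}
Order the vertices as $v_1,\dots,v_{2n}$. Start with $U=V$. While $U$ is non-empty, let $v$ be its first vertex, record $\gamma=\Draw(U,v)$, and replace $U$ by $U_\gamma$. The recorded patterns form an admissible pattern $\tau$. Each admissible $\tau$ arises from exactly one sequence of outputs, whose probability telescopes to $f(\tau)/\Xi(V)$ by Lemma~\ref{lem:draw}. Extend $\tau$ to $\sigma$ by independently giving each $u\notin V_\tau$ a spin $j\in B_u$ with probability proportional to $h_u(j)$. By \eqref{eq:product}, $\sigma$ has law $\mu(\cdot\mid\Sigma_B)$. This takes expected time $O(n)$.

For $X$, let $V_i=\{v_1,\dots,v_i\}$. Run $\Trial(V_i,v_i)$ independently $2n$ times for each $i\in[2n]$, and let $\hat a_i$ be the fraction of successes. By Lemma~\ref{lem:draw}, its mean is $a_i=\Xi(V_i)/(2\,\Xi(V_{i-1}))\geq1/2$, so
\[
\E[\hat a_i^2]=a_i^2+\frac{a_i(1-a_i)}{2n}\leq\Big(1+\frac1{2n}\Big)a_i^2.
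\]
Set $X=|B_0|^n|B_1|^n\prod_{i=1}^{2n}(2\hat a_i)$. Since $\prod_i(2a_i)=\Xi(V)$ and $(1+\frac1{2n})^{2n}\leq3$, independence gives both moment claims. The $4n^2$ trials take expected time $O(n^2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

We first combine the bicliques into a single weighted sample. Let $K=|\calK|+1$.

\begin{lemma}\label{lem:weighted}
In expected time $O(n^2)$, we can generate a configuration $\sigma$ and a number $Y\geq0$ such that $\E[Y\,\one\{\sigma=\eta\}]=w(\eta)$ for every configuration $\eta$, and $\E[Y^2]\leq3K^2Z^2$.
\end{lemma}
\begin{proof}
Order $\calK$ arbitrarily. Let $\phi(\eta)$ be the first $B\in\calK$ with $\eta\in\Sigma_B$, or the symbol $*$ if there is none. This can be computed in time $O(n)$. A configuration with at most $\beta n$ defects with respect to $B$ lies in $\Sigma_B$. So, by Lemma~\ref{lem:ground}, $\phi(\eta)=*$ implies $w(\eta)\leq q^{-2n}$.

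Choose $b$ uniformly from $\calK\cup\{*\}$. If $b\in\calK$, generate $(\sigma,X)$ by Corollary~\ref{cor:biclique} for the biclique $b$. If $b=*$, choose $\sigma$ uniformly from $[q]^V$ and let $X=q^{2n}w(\sigma)$. In either case, set
\[
Y=KX\,\one\{\phi(\sigma)=b\}.
\]
Fix $\eta$. Only the choice $b=\phi(\eta)$, which has probability $1/K$, contributes to $\E[Y\,\one\{\sigma=\eta\}]$. Its contribution is $\frac{w(\eta)}{w(\Sigma_b)}\cdot w(\Sigma_b)$ if $b\in\calK$, and $q^{-2n}\cdot q^{2n}w(\eta)$ if $b=*$. Both equal $w(\eta)$.

Given any $b\in\calK$, the second moment of $Y$ is at most $3K^2w(\Sigma_b)^2\leq3K^2Z^2$. Given $b=*$, we have $Y\leq K\leq KZ$, since $Z\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A \emph{batch} consists of $m=\lceil768K^2/\epsilon^2\rceil$ independent pairs $(\sigma_t,Y_t)$ from Lemma~\ref{lem:weighted}. For a set $A$ of configurations, let
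\[
\widehat w(A)=\frac1m\sum_{t=1}^mY_t\,\one\{\sigma_t\in A\}.
\]
This has mean $w(A)$ and variance at most $3K^2Z^2/m\leq(\epsilon Z/16)^2$, so $\E|\widehat w(A)-w(A)|\leq\epsilon Z/16$.

The expected time to generate a batch is at most some $T=O((n/\epsilon)^2)$. Abandon a batch if it takes more than $2T$ steps, and make up to $\lceil\log_2(16/\epsilon)\rceil$ attempts. This gives the claimed running time. By Markov's inequality, each attempt is completed with probability at least $1/2$. So, with probability at least $1-\epsilon/16$, some attempt is completed; if none is, output anything. The first completed batch is distributed as a batch conditioned on an event of probability at least $1/2$. It therefore satisfies
\begin{equation}\label{eq:error}
\E\big|\widehat w(A)-w(A)\big|\leq\epsilon Z/8\qquad\text{for each fixed }A.
\end{equation}

For counting, output $\widehat Z=\widehat w([q]^V)$. By \eqref{eq:error} and Markov's inequality, the probability that the algorithm does not produce an $\epsilon$-approximation to $Z$ is at most $1/8+\epsilon/16<1/4$.

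For sampling, output $\sigma_t$ with probability proportional to $Y_t$ (or any configuration if $\widehat Z=0$). Fix $A$, and let $P\in[0,1]$ be the probability, given the batch, that the output lies in $A$. Then $P\widehat Z=\widehat w(A)$, so
\[
Z\,|P-\mu(A)|=\big|P(Z-\widehat Z)+\widehat w(A)-w(A)\big|\leq|Z-\widehat Z|+\big|\widehat w(A)-w(A)\big|.
\]
By \eqref{eq:error}, $\E|P-\mu(A)|\leq\epsilon/4$. Hence the probability that the output lies in $A$ differs from $\mu(A)$ by at most $\epsilon/4+\epsilon/16<\epsilon$. As $A$ was arbitrary, the output is an $\epsilon$-sample from $\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ}
K.~Anand and M.~Jerrum. Perfect sampling in infinite spin systems via strong spatial mixing. \emph{SIAM J. Comput.}, 51, 2022.

\bibitem{BCP}
A.~Blanca, S.~Cannon and W.~Perkins. Fast and perfect sampling of subgraphs and polymer systems. arXiv:2202.05907, 2022.

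\bibitem{BDH}
G.~Brito, I.~Dumitriu and K.~D. Harris. Spectral gap in random bipartite biregular graphs and applications. \emph{Combin. Probab. Comput.}, 31, 2022.

\bibitem{CCLZ}
X.~Chen, Z.~Chen, K.~Liu and X.~Zhang. Subquadratic counting via perfect marginal sampling. arXiv:2604.02235, 2026.

\bibitem{CGGPSV}
Z.~Chen, A.~Galanis, L.~A. Goldberg, W.~Perkins, J.~Stewart and E.~Vigoda. Fast algorithms at low temperatures via Markov chains. arXiv:1901.06653, 2019.

\bibitem{CGSV}
Z.~Chen, A.~Galanis, D.~\v{S}tefankovi\v{c} and E.~Vigoda. Sampling colorings and independent sets of random regular bipartite graphs in the non-uniqueness region. arXiv:2105.01784, 2021.

\bibitem{GGJ}
A.~Galanis, L.~A. Goldberg and M.~Jerrum. Approximately counting $H$-colorings is \#BIS-hard. \emph{SIAM J. Comput.}, 45, 2016.

\bibitem{GGS}
A.~Galanis, L.~A. Goldberg and J.~Stewart. Fast algorithms for general spin systems on bipartite expanders. arXiv:2004.13442, 2020. Statement numbers refer to the version dated 14 April 2020.

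\bibitem{GS}
A.~Galanis and D.~\v{S}tefankovi\v{c}. Low-temperature sampling via equilibrium disagreements. arXiv:2611.08416, 2026.

\bibitem{Haemers}
W.~H. Haemers. Interlacing eigenvalues and graphs. \emph{Linear Algebra Appl.}, 226--228, 1995.

\bibitem{HPR}
T.~Helmuth, W.~Perkins and G.~Regts. Algorithmic Pirogov--Sinai theory. \emph{Probab. Theory Related Fields}, 176, 2020.

\bibitem{Hesterberg}
T.~Hesterberg. Weighted average importance sampling and defensive mixture distributions. \emph{Technometrics}, 37, 1995.

\bibitem{JKP}
M.~Jenssen, P.~Keevash and W.~Perkins. Algorithms for \#BIS-hard problems on expander graphs. \emph{SIAM J. Comput.}, 49(4):681--710, 2020.

\bibitem{JVV}
M.~Jerrum, L.~Valiant and V.~Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.}, 43, 1986.

\bibitem{KLM}
R.~M. Karp, M.~Luby and N.~Madras. Monte-Carlo approximation algorithms for enumeration problems. \emph{J. Algorithms}, 10, 1989.

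\bibitem{LLLM}
C.~Liao, J.~Lin, P.~Lu and Z.~Mao. Counting independent sets and colorings on random regular bipartite graphs. arXiv:1903.07531, 2019.

\bibitem{Narang}
I.~Narang. The C-3PO framework: algorithms for \#BIS-hard problems on graphs with low threshold rank or high girth. arXiv:2610.42011, 2026.

\bibitem{Rubin}
D.~B. Rubin. Using the SIR algorithm to simulate posterior distributions. In \emph{Bayesian Statistics 3}, Oxford University Press, 1988.

\end{thebibliography}
\end{document}
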